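# Class numbers in $\mathbb Z_p^r\rtimes\mathbb Z_p$-extensions: a counterexample, a corrected leading coefficient, and sharper formulas

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $p$ be an odd prime and $F$ a number field. Let $F_{\infty,\infty}/F$ be Galois with group $G=H\rtimes\Gamma$, where $H\cong\mathbb Z_p^r$, $r\ge1$, and $\Gamma\cong\mathbb Z_p$ has topological generator $\gamma$. Put $H_m=H^{p^m}$, $\gamma_n=\gamma^{p^n}$, $\Gamma_n=\Gamma^{p^n}$ and $G_n=H_n\rtimes\Gamma_n$.

Let $F_{n,m}$ be the fixed field of $H_m\rtimes\Gamma_n$ and $A_{n,m}$ its $p$-class group. Put $e_{n,m}=\ell(A_{n,m})$, where $\ell$ is length over $\mathbb Z_p$. Write $A_n=A_{n,n}$ and $e_n=e_{n,n}$.

For a field $E$, let $X(E)$ be the Galois group of its maximal unramified abelian pro-$p$ extension. Put $X=X(F_{\infty,\infty})$ and $\Lambda=\mathbb Z_p[[H]]$. The hypotheses of Liang and Lim [LL] are the following.

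* **(R)** $F$ has one prime above $p$, and it is totally ramified in $F_{\infty,\infty}$. Finitely many primes ramify in $F_{\infty,\infty}$, and each is finitely decomposed in $F_{\infty,0}$.
* **(F)** $X$ is finitely generated over $\Lambda$. We write $\rho$ and $\mu$ for its rank and $\mu$-invariant over $\Lambda$.

### Previous results

For abelian $G$, Cuoco and Monsky [CM], [Mo] extended Iwasawa's formula to
$$e_n=m_0p^{(r+1)n}+l_0np^{rn}+\alpha^*p^{rn}+O(np^{(r-1)n}).$$
For uniform $G$ and $X$ torsion over $\mathbb Z_p[[G]]$, Perbet [Pe] proved $\ell(A_n/p^n)=\mu_G(X)p^{(r+1)n}+O(np^{rn})$. If $X/X[p^\infty]$ is finitely generated over $\Lambda$ of rank $\rho$, Lim [L1], extending Lei [Le], proved
$$\ell(A_n/p^n)\le\mu_G(X)p^{(r+1)n}+\rho\,np^{rn}+O(p^{rn}).\tag{1}$$

Under (R) and (F), Lei [Le, Corollary 5.3] for $r=1$, and Liang and Lim [LL, Theorem 3.2.1] for all $r\ge1$, state that
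$$e_n=\rho\,np^{rn}+O(p^{rn}).\tag{2}$$
These are still quoted as the known noncommutative class number formulas, for example in [Ka]. Liang and Lim also ask two questions.

1. If $\rho=0$, is $e_n=\alpha^*p^{rn}+O(np^{(r-1)n})$ for some $\alpha^*$?
2. For $\mathbb Q(\mu_{p^\infty},p^{1/p^\infty})/\mathbb Q(\mu_p)$ with $p<1000$, is $e_n=\beta n+\nu$ for large $n$?

### New results

The first result is that the coefficient in (2) is wrong.

**Theorem A.** *Let $p=3$ and $K=\mathbb Q(\mu_5)$. Let $K'$ be the cyclic cubic field of conductor $31$, and $\Omega$ the maximal pro-$3$ extension of $\mathbb Q$ unramified outside $\{3,31\}$. Then $K\Omega/KK'$ is a nonabelian $\mathbb Z_3\rtimes\mathbb Z_3$-extension satisfying (R) and (F), with $\rho=6$ and*
$$e_n=6\cdot3^n-2n-4\qquad(n\ge0).$$
*Hence (2) is false.*

The faulty step in [LL] is identified at the end of §2.

We now define the invariant that replaces $\rho$. Let $\gamma$ act on $H$ by $u\in GL_r(\mathbb Z_p)$. **From now on assume $u\equiv1\pmod p$.** This is automatic when $u$ is scalar, as for $r=1$ and for multi-Kummer towers. In general it holds after replacing $F$ by some $F_{c,0}$.

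Let $v$ be the valuation on $\mathbb C_p$ with $v(p)=1$. Fix primitive $p^k$-th roots of unity $\zeta_k$ with $\zeta_{k+1}^p=\zeta_k$. Give $H^*=\operatorname{Hom}(H,\mathbb Z_p)$ its Haar probability measure. For $x\in H^*$ put $\chi_{x,k}(h)=\zeta_k^{x(h)}$, and write $X_\chi=X\otimes_{\Lambda,\chi}\mathbb C_p$. In §3 we show that
$$P_x(Z)=\lim_{k\to\infty}\det\bigl(Z-\gamma_k\mid X_{\chi_{x,k}}\bigr)$$
exists for almost all $x$, and extends to a continuous family of monic polynomials of degree $\rho$ on $H^*$. Define
$$\lambda(x)=\operatorname{ord}_{Z=1}P_x,\qquad \lambda=\int_{H^*}\lambda(x)\,dx\in[0,\rho].$$

**Theorem B.** *Assume (R) and (F).*

1. *We have $\ell(A_n/p^n)\le(\lambda+o(1))np^{rn}$.*
2. *If $u\ne1$ is scalar, then $e_n\ge\lambda np^{rn}-O(p^{rn})$. For arbitrary $u$ and $\rho>0$, this holds with $\lambda/(2\rho)$ in place of $\lambda$.*

For $r=1$ we replace the upper bound (1) by an asymptotic formula, under hypotheses weaker than (R) and (F).

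**Theorem C.** *Let $r=1$ and let $G$ be nonabelian. Suppose that finitely many primes ramify in $F_{\infty,\infty}$, that each is finitely decomposed there, and that $X/X[p^\infty]$ is finitely generated over $\Lambda$. Define $\lambda$ using this quotient. Then $\lambda$ is an integer and*
$$\ell(A_n/p^n)=\mu_G(X)p^{2n}+\lambda np^n+O(p^n).$$

When $P_x(1)$ does not vanish, we determine the term of order $p^{rn}$ for the full class group.

**Theorem D.** *Assume (R), (F), and $P_x(1)\ne0$ for all $x\ne0$. Assume also one of the following, the first of which is automatic for $r=1$.*

* **(E1)** *$\dim X_\chi=\rho$ for all but finitely many $\chi$ of finite order.*
* **(E2)** *$p^{Cn}A_n=0$ for some $C$ and all $n\ge1$.*

*Then the numbers $\alpha_j=\int_{H^*}v(P_{p^jx}(1))\,dx$ are rational. There is a $c$ such that $\alpha_{j+1}=\alpha_j+\rho$ for $j\ge c$ and the following hold.*

1. *Uniformly for $n\ge m\ge1$,*
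$$e_{n,m}=(\alpha_{n-m}+\mu)p^{rm}+O(np^{(r-1)m}),$$
*provided $\mu=0$ or $n-m\ge c$. In the remaining cases this holds with $\mu$ replaced by some $\mu_{n,m}\in[0,\mu]$. In particular $e_n=O(p^{rn})$.*
2. *If $r=1$ and $\mu=0$, there are constants $\beta,\nu$ with $e_n=\alpha_0p^n+\beta n+\nu$ for all large $n$.*

So under these hypotheses $\rho$ is the coefficient of $(n-m)p^{rm}$, a term that vanishes on the diagonal.

For $r=1$ the nonvanishing hypothesis just says $\lambda=0$. Thus a nonabelian tower with $r=1$ satisfying (R) and (F) has $e_n=O(p^n)$ if and only if $\lambda=0$.

If $\rho=0$, then $P_x=1$ and all $\alpha_j$ vanish. Part 1 then answers Question 1 with $\alpha^*=\mu$, after replacing $F$ by $F_{c,0}$ and assuming (E1) or (E2) if $r\ge2$. Part 2 answers Question 2 affirmatively, because $X$ is finitely generated over $\mathbb Z_p$ there by Sharifi [Sh] (see [LL, §3.3]).

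I do not obtain an asymptotic formula for the full $e_n$ when $\lambda>0$. Section 7 shows that the module structure of $X$ alone cannot give one.

### Two standard facts

Let $\mathcal M$ be the field with $X=\operatorname{Gal}(\mathcal M/F_{\infty,\infty})$. If $F_{\infty,\infty}/E$ is a pro-$p$ extension with group $U$, there is an exact sequence
$$\mathrm H_2(U,\mathbb Z_p)\to X_U\to\operatorname{Gal}(\mathcal M/E)^{ab}\to U^{ab}\to0.\tag{3}$$
The group $X(E)$ is the quotient of the third term by the inertia groups.

Second, if exactly one prime ramifies in a $\mathbb Z_p$-extension $E_\infty/E$, and it is totally ramified, then the $p$-class group of the $n$-th layer is $X(E_\infty)_{\Gamma_n}$ [Wa, Proposition 13.22].

## 2. Proof of Theorem A

The use of CM towers and Kida's formula to obtain positive rank follows Hachimori and Sharifi [HS].

**Step 1: the tower.** Let $\mathcal G=\operatorname{Gal}(\Omega/\mathbb Q)$, and let $\mathbb Q_\infty=\bigcup\mathbb Q_n$ be the cyclotomic $\mathbb Z_3$-extension. By Kronecker–Weber, $\mathcal G^{ab}=\operatorname{Gal}(K'\mathbb Q_\infty/\mathbb Q)$.

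The prime $31\equiv4\pmod9$ is inert in $\mathbb Q_\infty$. The prime $3$ is inert in $K'$, since the cubes modulo $31$ are $\pm\{1,2,4,8,15\}$. So the decomposition groups at $3$ and $31$ surject onto $\mathcal G^{ab}$, and therefore equal $\mathcal G$.

The two inertia groups are thus normal with abelian quotient. They are $\mathcal H=\operatorname{Gal}(\Omega/\mathbb Q_\infty)$ at $31$ and $G=\operatorname{Gal}(\Omega/K')$ at $3$. By tameness, $\mathcal H$ is procyclic and Frobenius acts on it as the $31$st power. The group $\mathcal G$ has cohomological dimension at most $2$ [NSW, §10.4], so it is torsion-free.

Hence $\mathcal H\cong\mathbb Z_3$, $G=\mathcal H^3\rtimes\Gamma$ and $\mathcal G=\mathcal H\rtimes\Gamma$, where $\gamma$ acts on $\mathcal H$ by a generator of $1+3\mathbb Z_3$.

In $K$, the prime $3$ is inert and $31$ splits completely. Therefore $K\Omega/KK'$ satisfies (R). Let $E_{n,m}\subset K\Omega$ be the fixed field of $\mathcal H^{3^m}\rtimes\Gamma_n$. Then $F_{n,n}=E_{n,n+1}$ and $E_{1,1}=KK'\mathbb Q_1$. The $3$-class group of $E_{n,m}$ is $X(E_{\infty,m})_{\Gamma_n}$.

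**Step 2: the module $X$.** Under $\Delta=\operatorname{Gal}(K/\mathbb Q)$ we have $X=X^\Delta\oplus X^\eta\oplus X^-$. Here $\eta$ is the quadratic character, and $X^-$ is a module over $O=\mathbb Z_3[\Delta]^-=\mathbb Z_3[i]$. By maximality of $\Omega$, $X^\Delta=X(\Omega)=0$.

Apply (3) with $U=\mathcal G$ and with $U=\mathcal H$. The group $\Delta$ acts trivially on the outer terms. It also acts trivially on the inertia group at the unique prime above $3$. Indeed, an inertia group at $3$ in $\operatorname{Gal}(\mathcal M/\mathbb Q)$ injects into $\mathcal G$, so lifts of $\Delta$ to the decomposition group centralise it.

For $U=\mathcal G$, this shows that $X^\eta_{\mathcal G}$ is a quotient of the $\eta$-part of the $3$-ray class group of $\mathbb Q(\sqrt5)$ modulo $31$. This field has class number one, and the $\eta$-part of $(\mathcal O_{\mathbb Q(\sqrt5)}/31)^\times\otimes\mathbb Z_3$ has order $3$. That part is generated by the unit $(1+\sqrt5)/2$, which has norm $-1$ and is congruent to the non-cube $13$ at one prime above $31$. So $X^\eta=0$ by Nakayama's lemma, and $X=X^-$.

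Since $K$ has class number one, $X(K\mathbb Q_\infty)=0$. Taking $U=\mathcal H$, we see that $X_{\mathcal H}$ is generated by the images of the four inertia groups above $31$. These are procyclic and permuted transitively by $\Delta$. So $X$ is cyclic over $O[[\mathcal H]]=O[[T]]$.

The module $X(E_{\infty,m})$ is a quotient of $X$, since the primes above $31$ are totally ramified in $K\Omega/K\mathbb Q_\infty$. It is killed by the norm element $N_m=((1+T)^{3^m}-1)/T$, because $X(K\mathbb Q_\infty)=0$.

Kida's formula [Ki] concerns a Galois $p$-extension $E'/E$ of CM fields with $\mu^-(E)=0$. If $\mu_p\not\subset E$, it states that the cyclotomic invariants satisfy
$$\lambda^-(E')=[E'_\infty:E_\infty]\lambda^-(E)+\sum_w(e_w-1).$$
Here $w$ runs over the primes of $E_\infty'^+$ not above $p$ that split in $E'_\infty$, and $e_w$ is the ramification index over $E_\infty^+$.

For $E_{m,m}/K$ the sum has two nonzero terms, each $3^m-1$. So $X(E_{\infty,m})$ has $\mathbb Z_3$-rank $2(3^m-1)$. It follows that
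$$X(E_{\infty,m})\cong O[[T]]/(N_m),\qquad X\cong O[[T]].$$
As $H=\mathcal H^3$, (F) holds with $\rho=6$.

**Step 3: the $3$-class number of $E_{1,1}$ is $3^6$.** Let $\omega$ be a primitive cube root of unity and put $\sqrt{-3}=1+2\omega$. Let $\chi$ be the character modulo $5$ with $\chi(2)=i$. Let $\psi$ and $\theta$ be the cubic characters modulo $31$ and $9$ with $\psi(3)=\theta(31)=\omega$.

For a character $\epsilon$ modulo $d$, where $d\in\{9,31,279\}$, put
$$\beta_d(\epsilon)=B_{1,\chi\epsilon}\prod_{l\mid d}(1-\chi\epsilon(l))=\frac1{5d}\sum_{\substack{0<a<5d\\(a,d)=1}}a\chi(a)\epsilon(a).$$
In the middle expression $\chi\epsilon$ denotes the primitive character. Writing $a=x+dj$ gives
$$\beta_d(\epsilon)=\sum_{\substack{0<x<d\\(x,d)=1}}\epsilon(x)\cdot\frac15\sum_{j=0}^4j\chi(x+dj).\tag{4}$$
The coefficients of the $\epsilon(x)$ lie in $O$.

We have $B_{1,\chi}=-(3+i)/5\equiv i\pmod3$. By (4),
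$$B_{1,\chi\theta^{\pm1}}\equiv\beta_9(1)\equiv(1+i)i\pmod{\sqrt{-3}},$$
so these numbers are units.

For $d=31$, the coefficient of $\epsilon(x)$ in (4) is $B_{1,\chi}$ plus $0,0,1,1+i,1$ for $x\equiv0,1,2,3,4\pmod5$ respectively. The character $\psi$ takes the values $1,\omega,\omega^2$ on
$$\pm\{1,2,4,8,15\},\qquad\pm\{3,6,7,12,14\},\qquad\pm\{5,9,10,11,13\}.$$
Its sums over $0<x<31$ with $x\equiv2,3,4\pmod5$ are therefore $\sqrt{-3},\,0,\,\sqrt{-3}$. So $B_{1,\chi\psi}=2\sqrt{-3}$.

Next, $\beta_{279}(1)=0$ because $\chi(31)=1$. By (4), $\beta_{279}$ is therefore additive modulo $3$ on characters of order dividing $3$. Hence
$$\beta_{279}(\psi^a\theta^b)\equiv a(1+i\omega)B_{1,\chi\psi}+b(1-\omega)B_{1,\chi\theta}\equiv(1+i)\sqrt{-3}\,(2a+bi)\pmod3.$$
For $a\not\equiv0\pmod 3$ the Euler factors are units, so $v(B_{1,\chi\psi^a\theta^b})=1/2$. The same valuations hold for $\chi^{-1}$ by conjugation.

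Thus twelve odd characters of $E_{1,1}$ have Bernoulli number of valuation $1/2$, and the other six give units. Since $X=X^-$, the relative class number formula [Wa, Theorem 4.17] proves the claim.

**Step 4: all layers.** Let $\gamma$ send a generator of $X$ to $f(T)$ times itself. Since $\Gamma$ is pro-$3$, we have $f\equiv1+cT\pmod{(3,T^2)}$ for some $c\in\mathbb F_9$.

The class group in Step 3 is $O[\omega]/(f(\omega-1)^3-1)$. So $v(f(\omega-1)^3-1)=3/2$. Each of the three factors
$$f(\omega-1)-\omega^j\equiv(c-j)(\omega-1)\pmod3$$
must then have valuation exactly $1/2$. Therefore $c\notin\mathbb F_3$.

On the quotient $O[\zeta_k]$ of $X$, the element $\gamma_{k-1}$ acts as multiplication by
$$b_k=N_{O[\zeta_k]/O[\zeta_1]}f(\zeta_k-1).$$
We compute this modulo $3$ with Coleman's norm operator [Co]. For $g\in O[[T]]$ there is $g_1\in O[[T]]$ with
$$\prod_{j=0}^2g(\omega^j(1+T)-1)=g_1((1+T)^3-1).$$
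Reduction gives $\bar g(T)^3=\bar g_1(T^3)$, so the coefficients of $\bar g_1$ are the cubes of those of $\bar g$. Iterating,
$$b_k\equiv1+c^{3^{k-1}}(\zeta_1-1)\pmod3.$$

As $c^{3^{k-1}}\notin\mathbb F_3$, we get $v(b_k-\omega^j)=1/2$ for all $j$. Consequently $v(b_k^{3^t}-1)=t+\frac12$ for all $t\ge0$. Taking the determinant of $\gamma_n-1$ on the free $\mathbb Z_3$-module $O[[T]]/(N_{n+1})$ gives
$$e_n=\sum_{k=1}^{n+1}4\cdot3^{k-1}\Bigl(n+1-k+\frac12\Bigr)=6\cdot3^n-2n-4.\qquad\square$$

**The error in [LL].** The proof of (2) uses the claim that the irreducible factors of the characteristic polynomial of $\gamma$ on $X_{H_m}$ have degree bounded independently of $m$. In our example, $\gamma$ acts on $O[\zeta_k]$ over $O[\zeta_1]$ with characteristic polynomial $Z^{3^{k-1}}-b_k$. This is Eisenstein in $Z-1$, so the claim fails.

## 3. The limit polynomials

Let $M$ be a compact $\mathbb Z_p[[G]]$-module, finitely generated over $\Lambda$, with invariants $\rho$ and $\mu$. Call a finite-order character $\chi$ of $H$ *regular* if $\dim M_\chi=\rho$. Equivalently, $M$ is free at the prime $\ker(\chi:\Lambda\to\mathbb C_p)$. For $r=1$, all but finitely many $\chi$ are regular.

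**Lemma 1.**

1. *All but $O(p^{(r-1)m})$ characters of $H/H_m$ are regular.*
2. *There is $a\ge1$ such that $\ell(M_{H_m}/p^t)=(\rho t+\mu)p^{rm}+O(tp^{(r-1)m})$, uniformly for $t\ge a$.*
3. *There is $c_0$ such that $\gamma_{m+c_0}$ acts trivially on $M_{H_m}/p$ for all $m$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $\Lambda/p$. Then $\mathfrak m^{rp^m}$ vanishes in $\mathbb F_p[H/H_m]$. Suppose a finitely generated $\Lambda$-module $N$ is killed by some $g\notin p\Lambda$. Then $N/p$ has dimension at most $r-1$, so $N_{H_m}$ has $O(p^{(r-1)m})$ generators by the Hilbert–Samuel bound.

For part 1, apply this to $\Lambda/g$, where $g\notin p\Lambda$ and $M[1/pg]$ is free.

For part 2, note that $M$ becomes isomorphic over the discrete valuation ring $\Lambda_{(p)}$ to $\Lambda^\rho\oplus\bigoplus\Lambda/p^{a_i}$, with $\sum a_i=\mu$. So there are maps in both directions whose cokernels are killed by elements outside $p\Lambda$. Now use right exactness.

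For part 3, some $\gamma_c$ acts trivially on $\bar M/\mathfrak m\bar M$, where $\bar M=M/p$, and on $\mathfrak m/\mathfrak m^2$. Then $\gamma_c-1$ maps $\mathfrak m^i\bar M$ into $\mathfrak m^{i+1}\bar M$. On $\bar M$ we have $\gamma_{c+j}-1=(\gamma_c-1)^{p^j}$. Take $p^j\ge rp^m$. $\square$

The next proof adapts the closed-walk argument that Asvin G [As] used for Frobenius in towers of curves. For scalar $u$ and free $M$ the convergence is his result.

**Proposition 2.** *Let $s\ge0$ with $u\equiv1\pmod{p^s}$. For $k>s$ there are monic polynomials $P^{(s)}_{x,k}$ of degree $\rho$, depending only on $x\bmod p^k$, with the following properties.*

* *If $\chi_{x,k}$ is regular, then $P^{(s)}_{x,k}=\det(Z-\gamma_{k-s}\mid M_{\chi_{x,k}})$.*
* *The coefficients of $P^{(s)}_{x,k+1}-P^{(s)}_{x,k}$ have valuation at least $k/2-O(1)$, uniformly in $x$.*

*Proof.* Choose a finite free resolution of $M$ over $\Lambda$, and lift $\gamma$ to a semilinear chain map. Specialise at $\chi_{x,k}$, and let $t_j(x,k)$ be the alternating trace of $\gamma^{jp^{k-s}}$. Define $P^{(s)}_{x,k}$ by requiring its roots to have power sums $t_1,\dots,t_\rho$. At a regular character the resolution stays exact, which gives the first property.

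By Newton's identities, it remains to compare the traces at levels $k$ and $k+1$ on a single free module, for large $k$. By density, we may assume that the entries of the matrix of $\gamma$ are finite sums of elements of $H$. It is then the adjacency matrix of a directed multigraph whose edges $e$ carry labels $h(e)\in H$.

Write $H$ additively and put $N=jp^{k+1-s}$. The trace at level $k+1$ is the sum of $\zeta_{k+1}^{x(w)}$ over closed walks $(e_0,\dots,e_{N-1})$, where $w=\sum u^ih(e_i)$. Rotation by $j$ steps defines an action of $\mathbb Z/p^{k+1-s}$ on these walks. It multiplies $w$ by $u^j$ modulo $p^{k+1}$.

A free orbit contributes
$$\sum_{a\bmod p^{k+1-s}}\zeta_{k+1}^{x(u^{ja}w)}.$$
Put $b=\lceil k/2\rceil$ and $a=a_0+p^ba_1$. Since $(u^{jp^b}-1)^2\equiv0\pmod{p^{k+1}}$, the exponent is affine in $a_1$. The sum over $a_1$ is a character sum, divisible by $p^{k+1-s-b}$.

The walks in the other orbits are exactly the $p$-fold repetitions of closed walks of length $N/p$. If the short walk has weight $w'$, then
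$$w=\sum_{i=0}^{p-1}u^{iN/p}w'\equiv pw'\pmod{p^{k+1}}.$$
So these walks contribute exactly the trace at level $k$. $\square$

Put $P_x^{(s)}=\lim_kP_{x,k}^{(s)}$ and $P_x=P_x^{(0)}$. These are continuous in $x$. By Lemma 1(1) and Borel–Cantelli, for almost every $x$ the characters $\chi_{x,k}$ are regular for all large $k$. The following hold for such $x$, and hence for all $x$ by continuity.

* The roots of $P_{px}$ are the $p$-th powers of those of $P_x$, because $\chi_{px,k+1}=\chi_{x,k}$.
* The roots of $P_x$ are the $p^s$-th powers of those of $P_x^{(s)}$.

Likewise, by Lemma 1(3), every eigenvalue $b$ of $\gamma_k$ on $M_{\chi_{x,k}}$, and every root $b$ of $P_x$, satisfies $v(b^{p^{c_0}}-1)\ge1$. Hence
$$v(b^{p^{j+1}}-1)=v(b^{p^j}-1)+1\qquad(j\ge c_0).\tag{5}$$

For $r=1$, identify $H^*$ with $\mathbb Z_p$. By Galois conjugation, $\lambda(x)$ depends only on $v(x)$. So
$$\lambda=\sum_{j\ge0}(1-p^{-1})p^{-j}\lambda(p^j).\tag{6}$$

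**Proposition 3.** *We have $\ell(M_{G_n}/p^n)\le(\lambda+o(1))np^{rn}$. If $r=1$, then $\ell(M_{G_n}/p^n)\le\lambda np^n+O(p^n)$.*

*Proof.* By Lemma 1, the torsion subgroup of $M_{H_n}$, taken modulo $p^n$, has length $O(p^{rn})$. Filter the torsion-free quotient so that its graded pieces are lattices over the rings $\mathbb Z_p[\chi]$. Triangularise $\gamma_n$ on each piece after a finite extension of scalars. Right exactness gives
$$\ell(M_{G_n}/p^n)\le\sum_{\chi\in\widehat{H/H_n}}\sum_b\min(n,v(b-1))+O(p^{rn}),$$
where $b$ runs over the eigenvalues of $\gamma_n$ on $M_\chi$.

For $\chi=\chi_{x,n}$, the inner sum divided by $n$ is bounded, and its upper limit is at most $\lambda(x)$ for almost all $x$. The reverse Fatou lemma gives the first claim.

Let $r=1$, and let $\chi$ have order $p^k$ with $k$ large. By convergence to $P_1$ and (5), the inner sum is at most $\lambda(p^{n-k})n+O(n-k+1)$. Summing and using (6) gives the second claim. $\square$

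## 4. Semilinear lattices

If a limit polynomial has a root of multiplicity $l$ at $1$, we need the value at level $k$ to have valuation at least about $lk$. Congruences between coefficients do not give this. The arguments below are modelled on the use of twisted polynomials and Frobenius antecedents for $p$-adic differential equations, due to Christol and Dwork (see [Ke]).

Fix $q\in\mathbb Z_p$ with $1\le s=v(q-1)<\infty$. Let $O_0$ be the ring of integers of a finite unramified extension of $\mathbb Q_p$, which we may enlarge freely. For $k\ge s$, put $O_k=O_0[\zeta_k]$, $K_k=O_k[1/p]$ and $\pi_k=\zeta_k-1$. Let $\sigma$ fix $O_0$ and send $\zeta_k$ to $\zeta_k^q$. It generates $\operatorname{Gal}(K_k/K_s)$.

A *lattice of level $k$* is a finite free $O_k$-module $L$ with a $\sigma$-semilinear bijection $\gamma$. The map $B=\gamma^{p^{k-s}}$ is then linear. For $0\le i\le k-s$,
$$\det\nolimits_{K_{k-i}}\bigl(Z-\gamma^{p^{k-s-i}}\bigr)=\det\nolimits_{K_k}\bigl(Z^{p^i}-B\bigr).\tag{7}$$
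Indeed, after extension of scalars to $K_k$, the operator on the left permutes $p^i$ blocks cyclically. In particular $\det(Z-B)$ has coefficients in $K_s$, and
$$\ell_{O_0}\bigl(L/(\gamma-1)L\bigr)=\varphi(p^s)\,v(\det(B-1)).\tag{8}$$

**Lemma 4.** *Let $V$ be a $d$-dimensional $K_k$-space with a $\sigma$-semilinear bijection $\gamma$ and a $\gamma$-invariant ultrametric norm, written additively as $v$. Suppose every eigenvalue $b$ of $B$ has $v(b-1)<1$. Then for all $x\in V$,*
$$v((\gamma-1)x)\le v(x)+dp^{s-k}.$$

*Proof.* Put $\pi=\pi_k$ and $\varpi=\pi^{\varphi(p^s)}$, so that $v(\varpi)=p^{s-k}$. Since $\sigma\pi/\pi\equiv1\pmod{\pi^{p^s-1}}$, we have $v(\sigma a-a)\ge v(a)+v(\varpi)$ for all $a\in K_k$. The operator $\partial=\varpi^{-1}(\gamma-1)$ satisfies
$$\partial a=\sigma(a)\partial+\varpi^{-1}(\sigma a-a).$$

Let $\mathcal A=O_k\{\partial\}$ be the twisted polynomial ring with this relation. Then $\pi\mathcal A=\mathcal A\pi$, and $\mathcal A/\pi\mathcal A$ is an ordinary polynomial ring over the residue field. Moreover $B-1=(1+\varpi\partial)^{p^{k-s}}-1\in p\mathcal A$.

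Let $x\ne0$. We claim that $x\in\pi\mathcal Ax$. Otherwise put $V'=K_k\mathcal Ax$ and $V''=\bigcap_i\pi^i\mathcal Ax$. These are distinct $\gamma$-stable subspaces. The $O_k$-module $\mathcal Ax/V''$ spans $V'/V''$ and contains no line, so it is a lattice, as $O_k$ is complete. On this lattice $B\equiv1\pmod p$, contrary to the hypothesis.

The left ideal of $K_k\{\partial\}$ annihilating $x$ has a generator $Q\in\mathcal A\setminus\pi\mathcal A$ of degree at most $d$. By the claim, $RQ\in1+\pi\mathcal A$ for some $R\in K_k\{\partial\}$. Since $\mathcal A/\pi\mathcal A$ is a domain, $R\in\mathcal A$ and $Q$ reduces to a nonzero constant.

Hence $x=\sum_{i=1}^da_i\partial^ix$ with $a_i\in O_k$. As $v(\partial y)\ge v(y)-v(\varpi)$ for all $y$, we get $v(x)\ge v((\gamma-1)x)-dv(\varpi)$. $\square$

**Lemma 5.** *There is $c=c(p,s,d)$ with the following property. Let $L,L'$ be lattices of rank $d$ and levels $k\le k'$, with*
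$$L/pL\cong L'/\pi_{k'}^{\varphi(p^k)}L'$$
*as $O_0[\gamma]$-modules. Suppose that $t\le k$, and that at least $l$ eigenvalues $b'$ of $B'$ satisfy $v(b'-1)\ge t$. Then the eigenvalues $b$ of $B$ satisfy*
$$\sum_b\min(k,v(b-1))\ge l(t-c).$$

*Proof.* Choose an integer $c_1$ with $p^{c_1}\ge2dp^{s+1}$, and put $j=\lfloor t\rfloor-c_1$. We prove that the sum is at least $lj$. We may assume $j\ge0$.

Give $V=L'[1/p]$ the norm with unit ball $L'$. For $0\le i\le j$, let $\delta_i=\gamma^{p^{k'-s-i}}$. Let $V_i$ be the sum of the generalised eigenspaces of $\delta_i$ for eigenvalues $y$ with $v(y-1)\ge1$. It is a $\gamma$-stable $K_{k'-i}$-subspace, and
$$V=V_{-1}\supset V_0\supset\dots\supset V_j.$$

By (7), the eigenvalues of $\delta_i$ over $K_{k'-i}$ are all the $p^i$-th roots of the $b'$. Since $p$ is odd, each $b'$ has at most one such root with $v(y-1)\ge1$. So $\dim_{K_{k'-i}}V_i\le d$, and hence $\dim_{K_{k'-i}}(V_{i-1}/V_i)\le pd$.

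By Lemma 4, $(\gamma-1)^{-1}$ lowers valuations on $V_{i-1}/V_i$, with its subquotient norm, by at most $dp^{1+s+i-k'}$. These bounds add along the filtration. To see this, solve $(\gamma-1)x=y$ in the top quotient, lift $x$ without changing its valuation, and repeat with $y-(\gamma-1)x$.

So on $V/V_j$ the total loss is at most
$$2dp^{1+s+j-k'}\le p^{k-k'}=v\bigl(\pi_{k'}^{\varphi(p^k)}\bigr).$$

Let $\bar L$ be the image of $L'$ in $V/V_j$. It is a lattice of level $k'-j$. We have shown that the image of $\pi_{k'}^{\varphi(p^k)}L'$ lies in $(\gamma-1)\bar L$. By the assumed isomorphism, $\bar L/(\gamma-1)\bar L$ is a quotient of $L/(\gamma-1)L$. Now (8) gives
$$v(\det(B-1))\ge\sum_{b'}\ \sum_{\substack{y^{p^j}=b'\\v(y-1)<1}}v(y-1).$$

If $v(b'-1)\ge j+1$, then $b'$ has a $p^j$-th root $y_0$ with $v(y_0-1)\ge1$. Its inner sum is then $\sum_{\zeta^{p^j}=1,\ \zeta\ne1}v(\zeta-1)=j$. Therefore $v(\det(B-1))\ge lj$.

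The hypotheses are unchanged if we multiply $\gamma$ on $L$ by an element of $1+pO_0$. Hence $\sum_bv(b-w)\ge lj$ for every $w\in1+p^{k-s+1}O_0$. Enlarge $O_0$ so that its residue field has more than $d$ elements. Then we can choose $w$ with $v(b-w)=\min(v(b-1),k-s+1)$ for all $b$. $\square$

**Lemma 6.** *Let $L$ have level $k$ and rank $d$. Suppose all eigenvalues of $B$ satisfy $v(b-1)\ge k-a$, where $a\ge0$. Then $B\equiv1\pmod{p^{k-c'}}$, with $c'=c'(p,s,d,a)$.*

*Proof.* Let $D\in\operatorname{End}_{O_k}(L)$, and let $w$ lie in any enlargement of $O_0$. Put $B_w=((1+pwD)\gamma)^{p^{k-s}}$. By Lemma 5 with $k'=k$, every eigenvalue of $B_w-1$ has valuation at least $k-c_2$, where $c_2=d(a+c)$.

So the polynomial $g(w)=\operatorname{tr}((B_w-1)^2)$ takes values of valuation at least $2k-2c_2$ on infinitely many residue classes. Its coefficients therefore satisfy the same bound. Its linear coefficient is
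$$2p\sum_{i=0}^{p^{k-s}-1}\operatorname{tr}\bigl(\gamma^iD\gamma^{-i}B(B-1)\bigr)=2p\operatorname{Tr}_{K_k/K_s}\operatorname{tr}\bigl(DB(B-1)\bigr).$$

As $D$ varies, $\operatorname{tr}(DB(B-1))$ runs over the ideal generated by the entries of $B-1$. If this ideal contains $p^i$, then $1+(k-s)+i\ge2k-2c_2$. So $i\ge k-2c_2$, which proves the lemma. $\square$

**Proposition 7.** *Let $r=1$ and $u\ne1$, and let $M$ be free over $\Lambda$. Put $L_k=M\otimes_{\Lambda,\chi_{1,k}}\mathbb Z_p[\zeta_k]$. Then $\lambda$ is an integer, and for $k\le n$:*

1. *$v(\det(\gamma_n-1\mid L_k))\ge\lambda(p^{n-k})(k-c)$, the determinant being over $\mathbb Z_p[\zeta_k]$.*
2. *$\ell\bigl(L_k/(p^n,\gamma_n-1)L_k\bigr)\ge\varphi(p^k)\lambda(p^{n-k})(k-c_M)$.*

*Here $c_M$ depends on $M$. The constant $c$ depends only on $p,u,\rho$ and any $c_0$ such that $v(b^{p^{c_0}}-1)\ge1$ for all roots $b$ of $P_1$.*

*Proof.* Put $s_0=v(u-1)$, and let $B_k$ be $\gamma_{k-s_0}$ acting on $L_k$. The characteristic polynomials of the $B_k$ converge to $Q=P_1^{(s_0)}$, which has coefficients in $\mathbb Q_p(\zeta_{s_0})$.

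Let $l_\eta$ be the multiplicity of a root of unity $\eta$ in $Q$. It vanishes unless $\eta\in\mu_{p^s}$, where $s=s_0+c_0$. Moreover,
$$\lambda(p^j)=\sum_{\eta^{p^{j+s_0}}=1}l_\eta.\tag{9}$$
By (6), a root $\eta$ of degree $p^j$ over $\mathbb Q_p(\zeta_{s_0})$ contributes $p^{-j}$ to $\lambda$. Summing over conjugates shows $\lambda\in\mathbb Z$.

We may assume $k\ge s$. Let $h\in H$ satisfy $\chi_{1,k}(h)=\zeta_k$ for all $k$. For $\eta=\zeta_s^a$, the operator $h^{-a}\gamma_{c_0}$ makes $L_k$ a lattice of level $k$ for $q=u^{p^{c_0}}$. Its $p^{k-s}$-th power is $\eta^{-1}B_k$, since the norm of $\zeta_k$ is $\zeta_s$. For $k'\ge k$ we have $G$-equivariant identifications
$$L_k/p=M/(p,(h-1)^{\varphi(p^k)})M=L_{k'}/\pi_{k'}^{\varphi(p^k)}.$$

Apply Lemma 5 with $t=k$ and $k'$ sufficiently large. The eigenvalues $b$ of $B_k$ then satisfy
$$\sum_b\min(k,v(b-\eta))\ge l_\eta(k-c).\tag{10}$$
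Since $\gamma_n=B_k^{p^{n-k+s_0}}$ on $L_k$, summing over the $\eta$ in (9) with $j=n-k$ proves part 1.

For part 2 we may take $k$ large. The eigenvalues not tending to $\eta$ have $v(b-\eta)=O(1)$. By (10), the other $l_\eta$ eigenvalues have $v(b-\eta)\ge k-O(1)$. Let $V_\eta\subset L_k[1/p]$ be the sum of their generalised eigenspaces. It is stable under $h^{-a}\gamma_{c_0}$. By Lemma 6, $B_k\equiv\eta\pmod{p^{k-O(1)}}$ on $L_k\cap V_\eta$.

The projector onto $V_\eta$ has bounded denominator, because the resultant of the two corresponding factors of $\det(Z-B_k)$ has a nonzero limit. Hence $\gamma_n\equiv1\pmod{p^{k-c_M}}$ on $L_k\cap\bigoplus V_\eta$, where $\eta$ runs as in (9). This is a saturated sublattice of rank $\lambda(p^{n-k})$.

So the kernel of $\gamma_n-1$ on $L_k/p^{k-c_M}$ has at least the stated length. The cokernel has the same length. $\square$

For a general $M$ with $r=1$, the $\Lambda$-bidual $M^{**}$ is free, and $M\to M^{**}$ has torsion kernel and finite cokernel. So $M$ and $M^{**}$ have the same polynomials $P_x$.

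## 5. Proofs of Theorems B and C

### Descent under (R) and (F)

Put $Y_m=X(F_{\infty,m})$, and let $T_m$ be its $\mathbb Z_p$-torsion subgroup.

Finitely many primes of $F_{\infty,0}$ ramify in $F_{\infty,\infty}$, and each has infinite inertia in $H$. So $O(p^{(r-1)m})$ primes of $F_{\infty,m}$ ramify. By (3) and total ramification at $p$, the map $X_{H_m}\to Y_m$ is onto and its kernel has $O(p^{(r-1)m})$ generators. Lemma 1 therefore gives
$$\ell(T_m/p^t)=\mu p^{rm}+O(tp^{(r-1)m})\qquad(t\ge a).\tag{11}$$

Call $\chi\in\widehat{H/H_m}$ *good* if it is regular for $X$ and $(Y_m)_\chi=X_\chi$. The set of $x$ for which $\chi_{x,m}$ is not good has measure $O(p^{-m})$.

The group $A_{n,m}=(Y_m)_{\Gamma_n}$ is finite, so $\gamma_n-1$ is injective on $Y_m/T_m$. Thus $(T_m)_{\Gamma_n}$ injects into $A_{n,m}$, and for $n\ge m$,
$$e_{n,m}=\ell((T_m)_{\Gamma_n})+p^{rm}\int_{H^*}d_{n,m}(x)\,dx,\tag{12}$$
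where $d_{n,m}(x)=v\bigl(\det(\gamma_n-1\mid(Y_m)_{\chi_{x,m}})\bigr)\ge0$.

For nonzero $x\in H^*$, let $v(x)$ be the largest $j$ with $x\in p^jH^*$.

### Proof of Theorem B

Part 1 follows from Proposition 3, since $A_n$ is a quotient of $X_{G_n}$.

For part 2, first let $u\ne1$ be scalar. Write $x=p^jx_0$ with $x_0:H\to\mathbb Z_p$ surjective. Then $\ker x_0$ is normal in $G$. Let $M$ be the bidual of $X_{\ker x_0}$ over $\mathbb Z_p[[H/\ker x_0]]$.

For almost all $x$, the module $M$ has rank $\rho$ and its polynomial $P_1$ is $P_{x_0}$. For such $x$, we have $M_\chi=X_\chi$ for every regular $\chi$ factoring through $x_0$. Apply Proposition 7(1) with $k=n-j$. Whenever $\chi_{x,n}$ is good, it gives
$$d_{n,n}(x)\ge\lambda(x)(n-v(x)-c),$$
with $c$ independent of $x$. The inequality is trivial if $j>n$. Since $v(x)$ is integrable, (12) gives $e_n\ge\lambda np^{rn}-O(p^{rn})$.

For arbitrary $u$, the set where $P_x(1)=0$ has measure at least $\lambda/\rho$. On this set, Proposition 2 gives $d_{n,n}(x)\ge n/2-O(1)$ whenever $\chi_{x,n}$ is good. Again apply (12). $\square$

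### Proof of Theorem C

The number of primes of $F_{n,n}$ ramified in $F_{\infty,\infty}$ is bounded. By (3), the kernel and cokernel of $X_{G_n}\to A_n$ have a bounded number of generators. So
$$\ell(A_n/p^n)=\ell(X_{G_n}/p^n)+O(n).$$

The module $X$ is finitely generated over $\mathbb Z_p[[G]]$ [Pe, Proposition 3.1]. So $N=X[p^\infty]$ is killed by a fixed power of $p$. By [L2, Theorem 2.5.1], $\ell(N_{G_n})=\mu_G(X)p^{2n}+O(p^n)$.

Put $M=X/N$. For large $n$ there is an exact sequence
$$\mathrm H_1(G_n,M/p^n)\to N_{G_n}\to X_{G_n}/p^n\to M_{G_n}/p^n\to0.$$
A finite free $\Lambda$-resolution of $M$ remains a resolution modulo $p^n$. Hence the groups $\mathrm H_i(H_n,M/p^n)$ have $O(p^n)$ generators. By Hochschild–Serre, so does the first term of the sequence. Its image in $N_{G_n}$ therefore has length $O(p^n)$.

It remains to show $\ell(M_{G_n}/p^n)=\lambda np^n+O(p^n)$. The upper bound is Proposition 3.

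For the lower bound, form the lattices $L_k$ from $M^{**}$. The ring $\mathbb Z_p[H/H_n]$ has colength $\sum_{k=1}^np^{k-1}$ in $\prod_{k=0}^n\mathbb Z_p[\zeta_k]$. So the cokernel of $M_{H_n}\to\bigoplus_{k\le n}L_k$ has length $O(p^n)$. By Proposition 7(2) and (6),
$$\ell(M_{G_n}/p^n)\ge\sum_{k=1}^n\varphi(p^k)\lambda(p^{n-k})(k-c_M)-O(p^n)=\lambda np^n-O(p^n).$$
The integrality of $\lambda$ is part of Proposition 7. $\square$

## 6. Proof of Theorem D

**Step 1: the valuations stabilise.** Put $\Phi(x)=v(P_x(1))$. On the compact set $\{v(x)\le c_0\}$, the function $P_x(1)$ is continuous and nonzero. So $\Phi$ is locally constant there, and equals $v(P^{(0)}_{x,k}(1))$ for all $k\ge k_0$, for some $k_0$.

By (5), $\Phi(px)=\Phi(x)+\rho$ when $v(x)\ge c_0$. It follows that $\Phi(x)=O(1+v(x))$, that the $\alpha_j$ are rational, and that $\alpha_{j+1}=\alpha_j+\rho$ for $j\ge c_0$. Applying (5) also at finite level gives
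$$v\bigl(\det(\gamma_n-1\mid X_{\chi_{x,n}})\bigr)=\Phi(x)\tag{13}$$
whenever $\chi_{x,n}$ is regular of order greater than $p^{k_0}$.

**Step 2: (E1) implies (E2).** Choose $m_0\ge k_0$ so that all characters of order greater than $p^{m_0}$ are regular. For $n\ge m_0$, in $\mathbb Z_p[H/H_n]$ we have
$$p^{rn}=p^{rm_0}\mathcal N+\sum\epsilon_\chi.$$
Here $\mathcal N$ is the sum of the elements of $H_{m_0}/H_n$. The sum runs over the Galois orbits of characters of order greater than $p^{m_0}$, and $\epsilon_\chi$ is $p^{rn}$ times the idempotent of the orbit.

The action of $\mathcal N$ on $A_n$ factors through $A_{n,m_0}$. This group has length $O(n)$ by Iwasawa's formula, since $Y_{m_0}$ is finitely generated over $\mathbb Z_p$.

The torsion subgroup of $X_{H_n}$ is killed by $p^{rn+O(1)}$ [CM, Theorem 2.8]. On the torsion-free quotient of the $\mathbb Z_p[\chi]$-module $\epsilon_\chi X_{H_n}$, the determinant of $\gamma_n-1$ has valuation $O(n)$ by (13). So $\epsilon_\chi A_n$, a quotient of $(\epsilon_\chi X_{H_n})_{\Gamma_n}$, is killed by $p^{O(n)}$, uniformly in $\chi$. This proves (E2).

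**Step 3: part 1.** By total ramification, $A_{n,m}$ is a quotient of $A_n$, so it is killed by $p^{Cn}$. The torsion-free quotient of $Y_m\otimes_{\Lambda,\chi}\mathbb Z_p[\chi]$ has bounded rank, and its $\Gamma_n$-coinvariants are a quotient of $A_{n,m}$. So $d_{n,m}(x)=O(n)$ for all $x$.

By (13), $d_{n,m}(x)=\Phi(p^{n-m}x)$ outside a set of measure $O(p^{-m})$. On that set both functions are $O(n+v(x))$, so their integrals over it are $O(np^{-m})$. Hence
$$p^{rm}\int d_{n,m}(x)\,dx=\alpha_{n-m}p^{rm}+O(np^{(r-1)m}).$$

The subgroup $(T_m)_{\Gamma_n}$ of $A_{n,m}$ is also killed by $p^{Cn}$. By (11), its length is at most $\mu p^{rm}+O(np^{(r-1)m})$.

If $n-m\ge c_0+a$, Lemma 1(3) shows that $\gamma_n$ acts trivially on $Y_m/p^a$, and so on its subgroup $T_m/p^a$. Then $\ell((T_m)_{\Gamma_n})\ge\ell(T_m/p^a)=\mu p^{rm}+O(p^{(r-1)m})$. Part 1 now follows from (12).

**Step 4: part 2.** Let $r=1$ and $\mu=0$, and let $h$ generate $H$. Enlarge $m_0$ so that all ramified primes are totally ramified above $F_{\infty,m_0}$. Iwasawa's argument [Wa, Lemma 13.18] gives $Y_n=X/\nu_nX_0$ for $n\ge m_0$, where
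$$X_0=\ker(X\to Y_{m_0}),\qquad\nu_n=\frac{h^{p^n}-1}{h^{p^{m_0}}-1}.$$

So $(Y_n)_\chi$ is $X_\chi$ if $\chi$ has order greater than $p^{m_0}$, and is $(Y_{m_0})_\chi$ otherwise. For $m=n$, the last term of (12) is therefore
$$\sum_{k=m_0+1}^n\varphi(p^k)\Phi(p^{n-k})+v\bigl(\det(\gamma_n-1\mid Y_{m_0}[1/p])\bigr).$$
Since $\Phi(p^j)$ is eventually affine in $j$, this equals $\alpha_0p^n$ plus an affine function of $n$ for large $n$. It remains to show that $\ell((T_n)_{\Gamma_n})$ is eventually affine.

Let $W$ be the $\Lambda$-torsion submodule of $X$. It is finitely generated over $\mathbb Z_p$, and $\nu_n$ is invertible on $W[1/p]$ by regularity. Put $W_0=W\cap X_0$, and let $W_1$ be its $p$-saturation in $W$. There is an exact sequence
$$0\to W/\nu_nW_0\to Y_n\to Y_n'\to0,\qquad Y_n'=X/(W+\nu_nX_0).$$
The torsion subgroup of the first term is $W_1/\nu_nW_0$. The quotient $C_n$ of $T_n$ by this subgroup embeds in $Y_n'$.

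Let $X_0'$ be the image of $X_0$ in $X^{**}$. Since $X^{**}/\nu_nX^{**}$ is $\mathbb Z_p$-free, the torsion of $Y_n'$ embeds in $\nu_nX^{**}/\nu_nX_0'\cong X^{**}/X_0'$. This last module is finitely generated over $\mathbb Z_p$, so $C_n$ has bounded order.

Multiplication by $\nu_{n+1}/\nu_n$ maps $Y_n$ to $Y_{n+1}$ and injects $Y_n'$ into $Y_{n+1}'$. So the induced maps $C_n\to C_{n+1}$ are bijective for all $n\ge n_1$, for some $n_1$. Thus $T_n$ is generated by $W_1/\nu_nW_0$ and the image of $T_{n_1}$.

For large $n$, the element $\gamma_n$ fixes that image, because it fixes the finite group $T_{n_1}$ and centralises $H/H_n$. Hence
$$\ell((T_n)_{\Gamma_n})=\ell(C_{n_1})+\ell(W_1/J_n),\qquad J_n=\nu_nW_0+(\gamma_n-1)W_1.$$

For large $n$, each $g\in\{h^{p^n},\gamma_n\}$ acts on $W_i$ through $1+p^2\operatorname{End}(W_i)$, for $i=0,1$. So $1+g+\dots+g^{p-1}$ acts as $p$ times an automorphism, and $J_{n+1}=pJ_n$. Therefore $\ell(W_1/J_n)$ is eventually affine in $n$. $\square$

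## 7. The limits of the module-theoretic method

Let $r=1$ and $u=1+p$, and let $1\le a_0<a_1<\cdots$ be arbitrary integers. Let $M$ be free of rank one over $\Lambda$, with $\gamma$ multiplying a generator by $\exp\bigl(\sum_jp^{a_j}h^{p^j}\bigr)$. For $k\ge1$, the element $\gamma_{k-1}$ acts on $L_k$ by
$$\exp\Bigl(p^{k-1}\Bigl(p^{a_{k-1}}\zeta_1+\sum_{j\ge k}p^{a_j}\Bigr)\Bigr).$$
This is not a root of unity, and neither is the eigenvalue of $\gamma$ on $L_0$. So every $M_{G_n}$ is finite. But $\ell(M_{G_n})\ge a_{n-1}$, which can grow arbitrarily fast. Here $\lambda=1$.

Inflating $M$ along a surjection $\mathbb Z_p^r\to\mathbb Z_p$ gives the same growth for any $r\ge2$, now with $\rho=\mu=0$.

So removing the truncation modulo $p^n$ from Theorem C when $\lambda>0$ would require arithmetic input beyond finite generation and finiteness of coinvariants. The same is true of removing both (E1) and (E2) from Theorem D.
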